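\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\newcommand{\heading}[1]{\medskip\par\noindent\textbf{#1}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\ext}{\textsc{RepExt}(\textsf{CIRCLE})}

\title{Extending Partial Representations of Circle Graphs\\ One Split at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{circle graph} records which chords of a circle cross. In the \emph{partial representation
extension problem}, some endpoints of chords are placed in advance, and one has to decide whether
the drawing can be completed. Chaplick, Fulek and Klav\'ik solved this problem in time $\bigO(n^3)$
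for graphs with $n$ vertices. We give a short proof of their theorem. The earlier proofs first
describe all representations of the graph. We only find one split that every representation
respects, and a single reduction rule then divides the instance in two.
\end{abstract}

\section{Introduction}

An intersection representation of a graph assigns a geometric object to each vertex, so that two
objects meet exactly when their vertices are adjacent. The \emph{recognition} problem asks whether a
representation by objects of a given kind exists. The \emph{partial representation extension}
problem, introduced for interval graphs by Klav\'ik, Kratochv\'il and Vysko\v{c}il~\cite{KKV}, asks
for one that agrees with a prescribed part.

\heading{Circle Graphs.}
When the objects are chords of a circle, one obtains the circle graphs of Even and Itai~\cite{EI}.
Polynomial-time recognition is due to Naji~\cite{Naji}, Bouchet~\cite{Bou87}, and Gabor, Supowit and
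Hsu~\cite{GSH}. Spinrad~\cite{Spi} reached quadratic time, and Paul and Rutter~\cite{PR} linear
time. The common tool is the split decomposition of Cunningham~\cite{Cun}.

\heading{The Partial Representation Extension Problem.}
Chaplick, Fulek and Klav\'ik~\cite{CFK} gave an $\bigO(n^3)$ algorithm for circle graphs, which
also allows chords with just one prescribed endpoint. For a pre-drawn induced subgraph, Br\"uckner,
Rutter and Stumpf~\cite{BRS} obtained a near-linear algorithm, which becomes linear with~\cite{PR}.

\heading{The Structure of Representations.}
Both proofs describe the set of all representations and then search it. The description
in~\cite{CFK} uses maximal splits and an equivalence relation on their vertices, with a second
description for cut vertices. The algorithm then orders the resulting parts around the circle, in
six cases. The description in~\cite{BRS} uses the canonical split tree, a canonical orientation of
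chord diagrams, and a compact encoding of all oriented diagrams.

\heading{Our Results.}
We consider the problem in the generality of~\cite{CFK}; the terms are defined in
Section~\ref{sec:prelim}.

\begin{center}
\begin{tabular}{rl}
\textbf{Problem:} & $\ext$\\
\textbf{Input:} & A circle graph $G$ with $n$ vertices, and a partial representation $\tau'$.\\
\textbf{Output:} & Does some representation of $G$ extend $\tau'$?
\end{tabular}
\end{center}

\begin{theorem}[Chaplick, Fulek and Klav\'ik~\cite{CFK}]\label{thm:main}
There is an $\bigO(n^3)$ time algorithm for $\ext$.
\end{theorem}

Our contribution is a simpler proof. Call a split \emph{rigid} if, in every representation, each of
its sides occupies two arcs of the circle. Section~\ref{sec:rigid} finds a non-trivial rigid split
in every connected circle graph that is not prime, complete or a star. Section~\ref{sec:algorithm}
recurses on its two sides. With only two parts there is nothing to order, and no description of all
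representations is needed.

We use two classical results without proof: splits can be computed efficiently, and a prime circle
graph has an essentially unique representation that can be computed efficiently
(Facts~\ref{fact:split} and~\ref{fact:prime}). Both earlier proofs rest on these as well.

Several ideas are borrowed. From~\cite{CFK} we take the treatment of components, the special role
of cut vertices, and the device of pre-drawing a marker with either one or two endpoints while
testing the larger side only once. Joining representations along a split is standard in recognition
algorithms~\cite{Bou87,GSH,Spi}. Local complementation goes back to Kotzig~\cite{Kot}, and turning
twins into a pendant vertex with it is a familiar trick; see~\cite{Bou88}. The existence of rigid
splits can also be read off the known descriptions of all representations~\cite{BRS,CFK,CL,Cou}.
What we add is a direct way to find one, and the observation that nothing more is required.

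\section{Definitions and Preliminaries}\label{sec:prelim}

\heading{Representations.}
A \emph{circular word} is a word considered up to rotation. A \emph{representation} of $G$ is a
circular word in which every vertex occurs twice, and in which $u$ and $v$ alternate (as $uvuv$) if
and only if they are adjacent. We view the two occurrences of a vertex as the endpoints of a chord,
so alternating means crossing. A \emph{circle graph} is a graph that has a representation. The
reversal of a word $\alpha$ is denoted by $\alpha^R$.

A \emph{partial representation} is a circular word $\tau'$ in which every vertex occurs at most
twice. A representation \emph{extends} $\tau'$ if it contains $\tau'$ as a circular subsequence,
and $\tau'$ is \emph{extendible} if there is such a representation. For $X\subseteq V(G)$, an
\emph{$X$-run} of a circular word is a maximal block of consecutive letters from $X$.

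\heading{Gaps.}
In a representation, the endpoints of a non-empty set $X$ of chords cut the circle into open arcs,
the \emph{gaps} of $X$.

\begin{lemma}\label{lem:gap}
If $G[X]$ is connected, then any two points in different gaps of $X$ are separated by a chord of
$X$. In particular, a chord outside $X$ that crosses no chord of $X$ has both endpoints in one gap.
\end{lemma}

\begin{proof}
The segment joining the two points has endpoints of $X$ on both sides. If no chord of $X$ crossed
it, then $G[X]$ would be disconnected.
\end{proof}

\heading{Splits.}
Let $G$ be connected, and let $(X,Y)$ be a partition of $V(G)$ into non-empty sets. Let $A$ be the
set of vertices of $X$ with a neighbor in $Y$, and $B$ the set of vertices of $Y$ with a neighbor in
$X$. The partition is a \emph{split} if every vertex of $A$ is adjacent to every vertex of $B$. It
is \emph{non-trivial} if $|X|,|Y|\ge2$, and $G$ is \emph{prime} if it has no non-trivial split.

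For a split, $G_X$ is $G[X]$ together with a new \emph{marker} vertex $y$ adjacent to $A$, and $G_Y$
is $G[Y]$ together with a marker $x$ adjacent to $B$. These graphs are connected. They are circle
graphs if $G$ is, because $G_X\cong G[X\cup\{b\}]$ for each $b\in B$, and likewise for $G_Y$.

\begin{fact}[\cite{MS}; in linear time \cite{Dah,CMR}]\label{fact:split}
In time $\bigO(n^2)$ one can test whether a connected graph $G$ is prime and, if it is not, find a
non-trivial split $(X,Y)$ such that $G_X$ is prime.
\end{fact}

Indeed, these algorithms decompose $G$ along splits into a tree of prime graphs, and any leaf of
the tree serves as $G_X$. (If the decomposition is stopped at complete graphs and stars, and the
leaf is one of them, let $X$ consist of two of its non-marker vertices.)

\begin{fact}[\cite{Bou87,GSH,Spi}]\label{fact:prime}
A connected prime circle graph has only one representation up to reversal, and it can be computed in
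time $\bigO(n^2)$.
\end{fact}

\section{Structure of Rigid Splits}\label{sec:rigid}

In this section $G$ is a connected circle graph, and $(X,Y)$, $A$ and $B$ are as above. A
representation \emph{respects} $(X,Y)$ if it has at most two $X$-runs. This means that it can be
written as $\alpha_1\beta_1\alpha_2\beta_2$, where the $\alpha_i$ are words over $X$ and the
$\beta_i$ are words over $Y$, possibly empty. The partition is \emph{rigid} if every representation
of $G$ respects it. Not every split is rigid: the representation $abcdabcd$ of $K_4$ does not
respect the split $(\{a,c\},\{b,d\})$.

\begin{lemma}\label{lem:join}
If some representation respects $(X,Y)$, then $(X,Y)$ is a split. For a split, a word
$\alpha_1\beta_1\alpha_2\beta_2$ as above represents $G$ if and only if $\alpha_1y\alpha_2y$
represents $G_X$ and $x\beta_1x\beta_2$ represents $G_Y$.
\end{lemma}

\begin{proof}
Let $A'$ be the set of letters common to $\alpha_1$ and $\alpha_2$, and $B'$ the set of letters
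common to $\beta_1$ and $\beta_2$. The alternating pairs between $X$ and $Y$ are exactly those in
$A'\times B'$, which gives the first claim. For a split, these pairs are the correct ones if and
only if $A'=A$ and $B'=B$, that is, if and only if both markers cross the correct chords. Pairs
inside $X$ or inside $Y$ alternate in the long word exactly when they do in the short one.
\end{proof}

\subsection{Two Conditions Forcing Rigidity}

\begin{lemma}\label{lem:rigid}
A split $(X,Y)$ is rigid if
\begin{enumerate}
\item[(a)] $G[X]$ is connected and $|B|=1$, or
\item[(b)] $G_X$ is prime and $|X|\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph $G[X]$ is connected in (b) as well. Otherwise $X$ is the union of disjoint non-empty sets
$X_1,X_2$ with no edges between them and $|X_1|\ge2$, and $(X_1,X_2\cup\{y\})$ is a non-trivial
split of $G_X$.

Fix a representation and a chord $b\in B$. Every chord of $B$ crosses a chord of $X$, so its
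endpoints lie in two different gaps of $X$. We claim that all chords of $B$ use the same two gaps
as~$b$. In (a) there is nothing to prove. In (b), suppose that $b'\in B$ has an endpoint in a third
gap.

Recall that $b$ and $b'$ cross the same chords of $X$. If they had endpoints in a common gap, no
chord of $X$ would separate their other two endpoints, contrary to Lemma~\ref{lem:gap}. So their
four endpoints lie in four different gaps, and they cut the circle into four arcs, each containing
an endpoint of $X$. A chord joining two neighboring arcs crosses exactly one of $b$ and $b'$. Hence
every chord of $X$ stays within one arc or joins two opposite arcs. The two pairs of opposite arcs
therefore partition $X$ into non-empty sets $X_1$ and $X_2$, say with $|X_1|\ge2$. The chords of
$X\cup\{b\}$ form a representation of $G_X$ with at most two $X_1$-runs. By Lemma~\ref{lem:join},
$(X_1,X_2\cup\{y\})$ is a non-trivial split of $G_X$. This contradiction proves the claim.

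Now consider a gap not used by $b$. Any chord with an endpoint in it belongs to $Y\setminus B$, so
by Lemma~\ref{lem:gap} it has both endpoints there. Such chords can cross only one another. Since
$G$ is connected, there are none. Thus all endpoints of $Y$ lie in two gaps of $X$.
\end{proof}

\subsection{Finding a Rigid Split}

Fact~\ref{fact:split} and Lemma~\ref{lem:rigid}(b) leave only the case $|X|=2$, which we reduce to
Lemma~\ref{lem:rigid}(a). The \emph{local complement} $G*u$ is obtained from $G$ by exchanging edges
and non-edges among the neighbors of $u$. It is connected, and $(G*u)*u=G$.

\begin{lemma}\label{lem:local}
The graph $G*u$ is a circle graph, and every rigid partition of $G*u$ is rigid for $G$.
\end{lemma}

\begin{proof}
Let $u\gamma u\delta$ be any representation of $G$. Reversing $\gamma$ changes whether two chords
cross exactly when both of them cross $u$, so $u\gamma^Ru\delta$ represents $G*u$. The two circular
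words have the same unordered pairs of consecutive letters, with multiplicity. So they switch between
$X$ and $Y$ equally often, and if the second respects $(X,Y)$, then so does the first.
\end{proof}

\begin{proposition}\label{prop:find}
If $G$ is not prime, complete or a star, then it has a non-trivial rigid split, and one can be found
in time $\bigO(n^2)$.
\end{proposition}

\begin{proof}
Take the split $(X,Y)$ of Fact~\ref{fact:split}. If $|X|\ge3$, it is rigid by
Lemma~\ref{lem:rigid}(b). So let $X=\{u,v\}$, where $u\in A$.

At most two local complementations turn $G$ into a graph $H$ in which $u$ is the only neighbor
of~$v$. If $v\notin A$, take $H=G$. Otherwise $u$ and $v$ are twins: they have the same neighbors
outside $X$. If they are non-adjacent, complementing at a vertex of $B$ makes them adjacent twins.
Once they are adjacent twins, complementing at $u$ removes every edge at $v$ except $uv$.

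Local complementation maps stars and complete graphs to stars and complete graphs, and it is its own
inverse. So $H$ is not a star, and $H-u$ has a component $C$ with at least two vertices. This
component contains neither $u$ nor $v$, and its only outside neighbor is $u$. Hence
$(C,V(G)\setminus C)$ is a non-trivial split of $H$, and it is rigid by Lemma~\ref{lem:rigid}(a). By
Lemmas~\ref{lem:local} and~\ref{lem:join}, it is a rigid split of $G$. Each step takes time
$\bigO(n^2)$.
\end{proof}

\section{Algorithm}\label{sec:algorithm}

We first reduce to connected graphs and settle those excluded by Proposition~\ref{prop:find}.

\heading{Disconnected Graphs.}
Components can be removed one by one.

\begin{lemma}\label{lem:components}
Let $G$ be disconnected. If $\tau'$ is extendible, then for some component $C$ we can write
$\tau'=\alpha\beta$, where $\alpha$ is a word over $C$ and $\beta$ is a word over $V(G)\setminus C$,
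possibly empty. For any such $C$, the word $\tau'$ is extendible if and only if $\alpha$ is
extendible for $G[C]$ and $\beta$ is extendible for $G-C$.
\end{lemma}

\begin{proof}
In an extending representation, take a shortest block of consecutive letters that contains all
endpoints of some component $C$. By Lemma~\ref{lem:gap}, every other component lies within a single
gap of $C$. By minimality, this gap is not inside the block. So the block consists of letters of $C$
only, which proves the first claim. In the second claim, necessity follows by restriction. For
sufficiency, cut the two extensions open into linear words containing $\alpha$ and $\beta$, and
concatenate them.
\end{proof}

\heading{Prime Graphs, Complete Graphs and Stars.}
These are the base cases of the recursion.

\begin{lemma}\label{lem:base}
For a connected graph that is prime, complete or a star, extendibility can be decided in time
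$\bigO(n^3)$.
\end{lemma}

\begin{proof}
For a prime graph, compute the representation of Fact~\ref{fact:prime}, and test whether $\tau'$ is
a subsequence of some rotation of it or of its reversal.

Otherwise let $c$ be a vertex adjacent to all others. The representations are the words $c\pi c\pi$
for a complete graph and $c\pi c\pi^R$ for a star, where $\pi$ is any ordering of the other
vertices. Try all $\bigO(n^2)$ ways of inserting the missing occurrences of $c$ into $\tau'$. Write
the result as $c\alpha c\beta$ for a complete graph and as $c\alpha c\beta^R$ for a star. It is
extendible if and only if $\alpha$ and $\beta$ are subsequences of a common $\pi$. This holds exactly
when neither word repeats a letter and their common letters come in the same order, which can be
checked in time $\bigO(n)$.
\end{proof}

\subsection{Reduction Along a Rigid Split}

Below, $\alpha$ and $\alpha_i$ are words over $X$, and $\beta$ and $\beta_i$ are words over $Y$.
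Extendibility refers to $G_X$ for words containing the marker $y$, and to $G_Y$ for words
containing $x$.

\begin{lemma}\label{lem:reduce}
Let $(X,Y)$ be a rigid split of a connected circle graph $G$.
\begin{enumerate}
\item[(a)] If $\tau'$ uses only letters of $X$, then it is extendible for $G$ if and only if it is
extendible for $G_X$. The same holds for $Y$ and $G_Y$.
\item[(b)] If $\tau'=\alpha\beta$ with both parts non-empty, then it is extendible if and only if
$\alpha yy$ and $x\beta$ are both extendible, or $\alpha y$ and $xx\beta$ are both extendible.
\item[(c)] If $\tau'=\alpha_1\beta_1\alpha_2\beta_2$ with all four parts non-empty, then it is
extendible if and only if $\alpha_1y\alpha_2y$ and $x\beta_1x\beta_2$ are both extendible.
\item[(d)] If $\tau'$ has more than two $X$-runs, then it is not extendible.
\end{enumerate}
\end{lemma}

\begin{proof}
By rigidity and Lemma~\ref{lem:join}, $\tau'$ is extendible if and only if it has a factorization
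$\alpha_1\beta_1\alpha_2\beta_2$, with empty parts allowed, such that $\alpha_1y\alpha_2y$ and
$x\beta_1x\beta_2$ are both extendible. Exchanging the indices $1$ and $2$ only rotates these three
words. It remains to list the factorizations.

In (d) there is none, and in (c) there is one up to this exchange. In (a) both $\beta_i$ are empty,
the word $xx$ is extendible, and the factorizations correspond to all ways of inserting two copies
of $y$ into $\tau'$.

In (b) some part is empty. If it is an $\alpha_i$, we may assume that it is $\alpha_2$. Then
$\alpha_1=\alpha$ and $\beta_1\beta_2=\beta$. The first word is $\alpha yy$, and the second ranges
over all ways of inserting another $x$ into $x\beta$. So a suitable factorization of this kind exists
if and only if $\alpha yy$ and $x\beta$ are extendible. Symmetrically, an empty $\beta_i$ gives
$\alpha y$ and $xx\beta$.
\end{proof}

For a connected graph, the algorithm is as follows.
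\begin{enumerate}
\item If $G$ is prime, complete or a star, answer by Lemma~\ref{lem:base}.
\item Otherwise find a non-trivial rigid split by Proposition~\ref{prop:find}, and name its sides so
that $|X|\le|Y|$.
\item In cases (a), (c) and (d) of Lemma~\ref{lem:reduce}, answer as the lemma prescribes, testing
the smaller instances recursively.
\item In case (b), test $\alpha yy$ recursively. If it is extendible, accept exactly when $x\beta$ is
extendible. If it is not, accept exactly when $\alpha y$ and $xx\beta$ are both extendible.
\end{enumerate}

\subsection{Analysis of the Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $G$ is connected. The algorithm is correct by Lemmas~\ref{lem:base}
and~\ref{lem:reduce}. In Step~4, note that if $x\beta$ is not extendible, then neither is $xx\beta$.

We show by induction that the running time for $n\ge3$ is at most $K(n-2)^3$, where $K$ is a large
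constant. This holds for the graphs of Step~1. For the others, put $p=|X|-1$ and $q=|Y|-1$, so that
$1\le p\le q$ and $p+q=n-2$. The algorithm makes at most two calls on $G_X$, which has $p+2$
vertices, and at most one call on $G_Y$, which has $q+2$ vertices. The remaining work takes time
$\bigO(n^2)$, which is at most $K(p+q)^2$. The total is at most
$K\bigl(2p^3+q^3+(p+q)^2\bigr)\le K(p+q)^3$, because
\[
(p+q)^3-2p^3-q^3\;=\;3pq(p+q)-p^3\;\ge\;2pq(p+q)\;\ge\;(p+q)^2 .
\]

If $G$ is disconnected, we apply Lemma~\ref{lem:components} fewer than $n$ times, each time in time
$\bigO(n^2)$. We either reject or obtain one instance for each component. Their sizes sum to $n$, so
they are solved in total time $\bigO(n^3)$.
\end{proof}

\section{Conclusions}

Beyond the two classical facts, Theorem~\ref{thm:main} needs one way to find a rigid split
(Proposition~\ref{prop:find}) and one rule for using it (Lemma~\ref{lem:reduce}). The algorithm
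computes a new split in every call, and it does not match the running time of~\cite{BRS,PR}.

\begin{question}
Can the recursion on rigid splits be implemented in linear time with a comparably short proof?
\end{question}

\end{document}
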